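\documentstyle[preprint,aps]{revtex}
\begin{document}

\title{Resonant tunneling in a dissipative Josephson junction\\
to all orders in the tunneling amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate at which the phase of a resistively shunted junction leaves a
potential well has a peak when the ground level of that well is aligned with
a decaying level of the next one. For well resolved levels in a double-well
model, we obtain the shape of this peak in closed form. The result holds to
all orders in both the tunneling amplitude and the Ohmic coupling
$\alpha<1/2$, at finite level width. We also find its temperature dependence
through order $T^2$. It starts with a linear term which the golden rule misses.
\end{abstract}

\section{Introduction}

Josephson circuits allow one to study how a macroscopic variable tunnels
while coupled to an environment. The usual description replaces the
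environment by harmonic oscillators \cite{CL}. If only two states of the
variable matter, this leads to the spin-boson problem \cite{Leggett}.

For a junction with capacitance $C$ and shunt resistance $R$, the variable is
the phase. It has the mass $m=(\hbar/2e)^2C$ and the friction coefficient
$\eta=(\hbar/2e)^2/R$. A bias current or flux lowers one well of its potential
relative to the preceding one by an energy $\Delta$. The rate of transfer has
a peak whenever the ground level on the left meets an excited level on the
right. Such peaks have been observed \cite{Rouse} and now serve as a probe of
noise \cite{Whiticar}.

Three quantities determine a peak: the tunneling amplitude $g$, the half-width
$\gamma$ of the excited level, and the dimensionless coupling $\alpha$ to
phonons of low frequency. Following Refs.~\cite{LOS,OS}, M\"ullers and Schmid
\cite{MS} expressed the rate for arbitrary friction as a time integral, which
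they evaluated numerically. Their result is of second order in $g$. So are the
later theories which add low-frequency noise \cite{AA,SWA}. Averin, Friedman
and Lukens \cite{AFL} kept all orders in $g$, but treated $\alpha$ by a
weak-coupling master equation. Baur, Fubini and Weiss \cite{BFW} found the
rate to all orders in $g$ and $\alpha$, but for a final level which does not
decay, $\gamma=0$.

We are not aware of a solution which retains all three quantities, and we give
one here, Eq.~(\ref{main}). It contains the line shape of Ref.~\cite{OS}, the
$\alpha=0$ decay constant of Ref.~\cite{AFL} and the series of
Ref.~\cite{BFW} as limits. The thermal corrections are given in
Eq.~(\ref{thermal}). We set $\hbar=k_B=1$.

\section{The model Hamiltonian and its narrow-line limit}
\label{sec:model}

We use the model of Ref.~\cite{MS}. An object with coordinate $R_1$ moves in
one of two parabolic wells centered at $\mp a$, and is coupled to oscillators
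$R_j$, $j\ge2$. With all coordinates measured from the center of the occupied
well, either well is described by
\begin{equation}
H_0=\sum_{k\ge1}\frac{p_k^2}{2m}+\frac m2\Omega^2R_1^2
+\frac m2\sum_{j\ge2}\omega_j^2(R_j-R_1)^2 .
\end{equation}
We take the spectral density of the bath to be $\eta\omega e^{-b\omega}$, with
$b=1/\omega_c$.

Near $\Delta=N\Omega$ we keep the tunneling matrix element $g=|T_{0N}|$
between the oscillator states $0$ on the left and $N$ on the right;
Ref.~\cite{MS} treats $N=1$. Tunneling leaves the bath in place, so in the new
coordinates it shifts the bath by $2a$:
\begin{equation}
H=H_0-\Delta|R\rangle\langle R|
+g\left(|R,N\rangle\langle L,0|\,e^{i\phi}+{\rm h.c.}\right),
\qquad \phi=2a\sum_{j\ge2}p_j .
\end{equation}
The system starts in the ground state of the left well. If $P(t)$ is the
probability of finding it on the left at time $t$, the transition rate is
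\begin{equation}
J=-\lim_{t\to\infty}t^{-1}\ln P(t).
\label{def}
\end{equation}
In order $g^2$ this is the golden-rule rate. We write
\begin{equation}
\epsilon=\Delta-N\Omega,\quad \gamma=\frac{N\eta}{2m},\quad
w=\gamma+i\epsilon,\quad \alpha=\frac{2\eta a^2}{\pi},\quad
\theta=1-\alpha,\quad \hat g=g\,b^{\alpha}.
\end{equation}

We assume $\alpha<1/2$, which for a junction ($a=\pi$) means
$R>13\,{\rm k}\Omega$. This is the range in which the golden rule gives a
peak, since its wing behaves as $\epsilon^{2\alpha-1}$. A tunneling
Hamiltonian presupposes a high barrier, $m\Omega a^2\gg1$. It follows that
$\eta^*=\eta/m\Omega=\pi\alpha/(2m\Omega a^2)$ is small. We therefore take the
narrow-line limit $\eta^*\to0$ at fixed $\alpha$, $\omega_c/\Omega$,
$\epsilon/\gamma$, $\hat g/\gamma^\theta$ and $\gamma t$. The limit
(\ref{def}) is taken afterwards.

Since $H_0$ is quadratic, only pair correlations are needed. For $\omega>0$
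the spectrum of $R_1$ is $2\eta\omega e^{-b\omega}|\chi|^2$, where
$\chi^{-1}=m(\Omega^2-\omega^2)-i\omega\eta(\omega)$,
${\rm Re}\,\eta(\omega)=\eta e^{-b\omega}$ and $\eta(\omega)=O(\eta)$.
The equations of motion give $\dot\phi=-2am(\ddot R_1+\Omega^2R_1)$. Hence
\begin{equation}
Q(t)=\langle[\phi(0)-\phi(t)]\phi(0)\rangle
=2\alpha\int_0^\infty\frac{d\omega}{\omega}\,e^{-b\omega}\,r(\omega)
\left(1-e^{-i\omega t}\right),
\end{equation}
with $r=m^2(\Omega^2-\omega^2)^2|\chi|^2$. We have
$|r-1|\le{\rm const}\cdot\min\{1,\eta\omega/(m|\Omega^2-\omega^2|)\}$.
Therefore, uniformly in $t$,
\begin{equation}
Q(t)=2\alpha\ln(1+it/b)+O(\eta^*\ln\eta^*).
\end{equation}
Let $c$ be the annihilation operator of the object. Its correlation with
$\phi$ is bounded by a constant times
\[
a\sqrt{m\Omega}\int_0^\infty d\omega\,(1+\omega/\Omega)\,\eta e^{-b\omega}\,
m|\Omega^2-\omega^2|\,|\chi|^2=O(\sqrt{\eta^*}\ln\eta^*).
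\]
Finally, the spectrum of $R_1$ becomes a Lorentzian. Thus
$\langle c(t)c^\dagger(0)\rangle\to e^{-i\Omega t-\eta|t|/2m}$, while
$\langle c^\dagger c\rangle$ and $\langle cc\rangle$ vanish. A frequency shift
of order $\eta/m$ has been absorbed into $\Omega$.

The operator $|N\rangle\langle0|$ is an integral of displacement operators
with a Gaussian-decaying weight. The convergence of the pair correlations
therefore carries over to each term of the expansion of $P(t)$ in $g$. The
time integrals are dominated by the bound (\ref{blip}) below. In the limit,
$\phi$ is independent of the object. The object is a damped oscillator at zero
temperature, which stays in the state $N$ for a time $\ell$ with amplitude
$e^{-(iN\Omega+\gamma)\ell}$.

\section{Transition rate}
\label{sec:rate}

A term of this expansion is a pair of histories $\sigma_\pm(s)$ on the forward
and the backward time branch. Here $\sigma=0$ denotes the left well and
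$\sigma=1$ the right one, and $\sigma_\pm(0)=\sigma_\pm(t)=0$. We put
\[
\xi=\sigma_+-\sigma_-,\qquad \nu=\sigma_++\sigma_-,\qquad L=\int\nu\,ds .
\]
A visit to the right well on either branch will be called a dipole. For $n$
dipoles, $\xi$ has $2n$ jumps $q_k=\pm1$ at times $t_k$. We number them in the
order in which their operators stand, so that the backward branch comes first.
The Gaussian average over $\phi$ gives
\begin{equation}
P(t)=\sum_{\rm histories}(-\hat g^2)^n\,e^{-\gamma L+i\epsilon\int\xi ds}
\prod_{k<l}\left[b+i(t_k-t_l)\right]^{2\alpha q_kq_l},
\label{P}
\end{equation}
where the sum includes the integration over the $t_k$. In the narrow-line
limit $b\to+0$. For the moment we keep $b>0$ as a regulator.

Equation (\ref{P}) is the partition function of a gas of dipoles. Two dipoles
on the same branch cannot overlap. Otherwise, a pair $I,I'$, taken in operator
order, contributes a factor $e^U$ with
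\begin{equation}
U=\pm2\alpha\int_Ids\int_{I'}\frac{ds'}{(s-s'-ib)^2}.
\label{U}
\end{equation}
The upper sign applies to equal branches and the lower sign to opposite ones.

By Mayer's expansion, the coefficient of $\hat g^{2n}$ in $\ln P$ is a finite
sum of connected graphs on $n$ dipoles. The bonds are $f=e^U-1$, or $f=-1$ for
a forbidden overlap. For $b>0$, $|f|$ is bounded by a polynomial in the two
lengths times $(b^2+D^2)^{-1}$, where $D$ is the distance between the dipoles.
The lengths are cut off by $e^{-\gamma L}$. Consequently each graph is
absolutely integrable once the position of one dipole is fixed. Divided by
$t$, it tends to this integral over the infinite time axis.

We now show that {\em every graph containing dipoles of both branches
vanishes}. Fix all forward dipoles and the relative positions of the backward
ones, and translate the backward ones together by $u$. Only the bonds between
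the branches depend on $u$, through powers of $b+i(t_k+u-t_l)$. They are
analytic for ${\rm Im}\,u\le0$, and by Eq.~(\ref{U}) each is $O(|u|^{-2})$
there. A connected graph has at least one such bond. We may thus close the
contour of the $u$ integration in the lower half-plane, and the integral is
zero. (The same analyticity is used in Ref.~\cite{BFW} to obtain detailed
balance.)

The graphs on a single branch remain, and the two branches are complex
conjugates. Appendix \ref{app:conv} shows that their sum is continuous at
$b=0$. There, the phases in Eq.~(\ref{P}) amount to a factor $e^{i\pi\alpha}$
for each backward dipole. Let us define
\begin{equation}
Z(t)=\sum_{n\ge0}y^n\int_{0<t_1<\dots<t_{2n}<t}d^{2n}t\;e^{-wL}
\prod_{k<l}(t_l-t_k)^{2\alpha(-1)^{k+l}},
\label{Z}
\end{equation}
with $L=\sum_j(t_{2j}-t_{2j-1})$, and the pressure
$p(y,w)=\lim t^{-1}\ln Z(t)$. We have shown that, to every order in $\hat g$,
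\begin{equation}
J=-2\,{\rm Re}\;p\left(-e^{i\pi\alpha}\hat g^2,\;\gamma+i\epsilon\right).
\label{Jp}
\end{equation}

\section{Shape of the resonance}
\label{sec:shape}

The Taylor coefficients of $p$ in $y$ are analytic for ${\rm Re}\,w>0$, so it
suffices to know $p$ for $w>0$ and small $y>0$. In that case (\ref{Z}) is the
Coulomb gas of Anderson and Yuval \cite{AY}, and $-p$ is the ground-state
energy of the biased spin-boson model. This energy is known from the Bethe
ansatz for equivalent fermion models \cite{BA}. Appendix \ref{app:jack}
derives it directly from the integrals (\ref{Z}), in the form
\begin{equation}
p(y,w)=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,
\ln W\!\left(\frac{y\,\Gamma(\theta)^2}{(\omega^2+w^2/4)^\theta}\right).
\label{p}
\end{equation}
The function $W(\zeta)$ is defined by
\begin{equation}
W=1+\zeta W^\alpha,\qquad
\ln W=\sum_{n\ge1}\frac{(-1)^{n-1}\,\Gamma(n\theta)}{n!\,\Gamma(1-n\alpha)}\,
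\zeta^n ,
\label{W}
\end{equation}
where the series follows from Lagrange's inversion formula.

We introduce the renormalized tunneling amplitude
\begin{equation}
g_r=\left[\Gamma(1-\alpha)\,g\,\omega_c^{-\alpha}\right]^{1/(1-\alpha)}
\end{equation}
and substitute $\omega=wx/2$. Equation (\ref{Jp}) becomes
\begin{equation}
J=-\frac1{2\pi}\,{\rm Re}\left[w\int_{-\infty}^\infty dx\,
\ln W\!\left(-\frac{e^{i\pi\alpha}(2g_r/w)^{2\theta}}{(1+x^2)^\theta}\right)
\right].
\label{int}
\end{equation}
With $\int dx\,(1+x^2)^{-n\theta}=\sqrt\pi\,\Gamma(n\theta-\frac12)/\Gamma(n\theta)$
we arrive at our main result,
\begin{equation}
J=\frac{g_r}{\sqrt\pi}\sum_{n=1}^\infty
\frac{\Gamma\left(n(1-\alpha)-\frac12\right)}{n!\;\Gamma(1-n\alpha)}\;
{\rm Re}\left[e^{i\pi n\alpha}
\left(\frac{2g_r}{\gamma+i\epsilon}\right)^{2n(1-\alpha)-1}\right].
\label{main}
\end{equation}
By Stirling's formula, the coefficients behave as
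$n^{-2}(\alpha^\alpha\theta^\theta)^n\sin\pi n\alpha$. The series therefore
converges absolutely for
\begin{equation}
\sqrt{\gamma^2+\epsilon^2}\ \ge\ \gamma_c
=2g_r\,\theta^{1/2}\alpha^{\alpha/2\theta}.
\label{gc}
\end{equation}
For $\gamma\ge\gamma_c$ this includes the whole line.

Section \ref{sec:rate} establishes Eq.~(\ref{main}) term by term. Appendix
\ref{app:conv} proves in addition that the limit (\ref{def}) itself exists and
equals the sum in two regions:
\begin{enumerate}
\item[(a)] for every $\alpha<1/2$, if
$\hat g^2\gamma^{-2\theta}\le c_0(1-2\alpha)$, where $c_0$ is a small
numerical constant;
\item[(b)] for every value of $\hat g/\gamma^\theta$ (below $1/2$ if
$\epsilon=0$), if $\alpha$ is smaller than a bound which depends on this value
and on $\epsilon/\gamma$. Outside the domain (\ref{gc}), the sum is to be
continued along the real $\hat g$ axis.
\end{enumerate}
For other parameters, the sum is the rate up to the first singularity of $J$
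as a function of $\hat g$. We have not proved that no such singularity lies in
the domain (\ref{gc}).

Let us compare Eq.~(\ref{main}) with the known limits. Its first term is
\begin{equation}
J^{(2)}=2g^2\,\Gamma(1-2\alpha)\,{\rm Re}\left[\frac{e^{i\pi\alpha}}{w}
\left(\frac w{\omega_c}\right)^{2\alpha}\right].
\end{equation}
This is the line shape of Ref.~\cite{OS}, which M\"ullers and Schmid found to
agree with their numerical curves up to normalization. For our cutoff, the
normalization is fixed by the factor $\Gamma(1-2\alpha)$.

For $\alpha=0$ the sum is $J={\rm Re}\,(w-\sqrt{w^2-4g^2})$. This is the
slowest decay constant in Eqs.~(11) and (12) of Ref.~\cite{AFL}. At
$\epsilon=0$ and $\gamma=\gamma_c$, it is twice the golden-rule value.

For $\gamma\to0$ and $\epsilon>\gamma_c$, the reflection formula of the
$\Gamma$ function gives
\begin{equation}
J=\frac{\epsilon}{2\sqrt\pi}\sum_{n\ge1}
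\frac{\Gamma(n\alpha)\,(1-\cos2\pi n\alpha)}{n!\,\Gamma(\frac32-n\theta)}
\left(\frac{2g_r}\epsilon\right)^{2n\theta}.
\end{equation}
This agrees in every order with Eq.~(8) of Ref.~\cite{BFW}, which was obtained
by a different method.

For $\alpha\to1/2$ we find $dJ/d\epsilon=-(2\pi)^{-1}\ln(1-{\cal T})$, with
${\cal T}=4\gamma g_r/[\epsilon^2+(\gamma+g_r)^2]$. Thus $J$ is the decay
constant of the probability that no free fermion passes a resonant level of
transmission ${\cal T}$ \cite{LL}, as one expects at the Toulouse point.

\section{Transition rate at low temperatures}
\label{sec:temp}

Let the left well now be in equilibrium at a temperature $T\ll\gamma$. The
object is not thermally excited, but $Q(t)$ acquires the additional term
$2\alpha\ln[\sinh(\pi Tt)/\pi Tt]$. Each history in Eq.~(\ref{P}) is then
multiplied by
\begin{equation}
\exp\left[-\frac\kappa2\int\!\!\int ds\,ds'\,\xi(s)G(s-s')\xi(s')\right]
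\label{noise}
\end{equation}
with $\kappa=1$, where
\begin{equation}
G(s)=2\alpha\left[\frac1{s^2}-\frac{\pi^2T^2}{\sinh^2\pi Ts}\right]
=4\alpha\int_0^\infty d\omega\,\frac{\omega\cos\omega s}{e^{\omega/T}-1}.
\end{equation}
This kernel is positive definite, and
\[
0\le G(s)\le\min\{G(0),\,2\alpha/s^2\},\qquad
G(0)=\frac{2\pi^2}3\alpha T^2,\qquad \int G\,ds=4\pi\alpha T .
\]

We switch the factor (\ref{noise}) on by letting $\kappa$ run from 0 to 1, and
call the corresponding rate $J_\kappa$. We work in region (a), so that the
result holds in particular to every order in $\hat g$. Let $\bar\xi$ be the
mean of $\xi$ and $C(s)$ its connected correlation function, both formed with
the normalized weights of the histories for $t\to\infty$. The bias enters only
through $e^{i\epsilon\int\xi ds}$. With primes denoting $\partial/\partial\epsilon$,
we therefore have
\begin{equation}
\bar\xi=iJ_\kappa',\qquad \int C\,ds=J_\kappa'',\qquad
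\partial_\kappa J_\kappa=\frac12\int ds\,G(s)\left[\bar\xi^{\,2}+C(s)\right].
\end{equation}
According to Appendix \ref{app:conv}, $C$ has an integrable majorant
independent of $T$ and $\kappa$. Also, $G(s)/G(0)\to1$ as $T\to0$. Dominated
convergence then gives
\begin{equation}
\partial_\kappa J_\kappa=-2\pi\alpha T\,(J_\kappa')^2
+\frac{\pi^2}3\alpha T^2J_\kappa''+o(T^2).
\label{flow}
\end{equation}
The bounds hold in a complex strip of $\epsilon$, so this relation may be
differentiated. A first iteration yields
$J_\kappa'=J'-4\pi\alpha T\kappa J'J''+O(T^2)$. Inserting this into
Eq.~(\ref{flow}) and integrating over $\kappa$, we obtain
\begin{equation}
J(T)=J-2\pi\alpha T\,(J')^2
+\pi^2\alpha T^2\left[\frac13+8\alpha(J')^2\right]J''+o(T^2),
\label{thermal}
\end{equation}
where $J$ on the right is given by Eq.~(\ref{main}).

The zero-temperature line thus determines its own thermal corrections. The
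linear term starts in order $g^4$ and is never positive. It arises because
slow Nyquist noise modulates the bias, and survival on the left is dominated
by those fluctuations which lower the rate.

\section{Conclusion}

We have calculated the resonant transition rate in the double-well model of
Ref.~\cite{MS} to all orders in the tunneling amplitude. At zero temperature,
the interaction between the two time branches drops out of the rate. The level
width then enters only as an imaginary part of the bias, and the remaining
Coulomb gas can be summed. This gives the line shape (\ref{main}) for each
resonance $N$, and from it the thermal corrections (\ref{thermal}).

The calculation applies to narrow lines, $\eta^*\to0$, with $\alpha<1/2$. The
quantity obtained is the decay constant of the population of the initial well.
In second order it also gives the voltage of a current-biased junction, through
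$2eU=2\pi J$. In higher orders the mean voltage is a different quantity, which
we have not calculated.

\appendix

\section{Convergence of the expansion}
\label{app:conv}

\subsection{A bound on the Coulomb factor}

In chronological order, the $2n$ jumps delimit $n$ intervals with $\xi=\pm1$,
the blips of Ref.~\cite{Leggett}. Let $\tau_j$ be their lengths and $s_j$ the
gaps following them. The modulus of the product in Eq.~(\ref{P}) is
$\prod_j|b+i\tau_j|^{-2\alpha}\exp(\sum_{j<k}\pm\Lambda_{jk})$. Here
$|\Lambda_{jk}|$ is at most the integral of $2\alpha/[(s-s')^2+b^2]$ over
blips $j$ and $k$. With the notation $[v]=\max(v,b)$,
\[
\sum_{k>j}|\Lambda_{jk}|\le2\alpha\int_{s_j}^{s_j+\tau_j}dv\,
\min\left(\frac1v,\frac\pi{2b}\right)
\le\pi\alpha+2\alpha\ln\frac{[s_j+\tau_j]}{[s_j]}.
\]
We use $|b+i\tau|\ge[\tau]$, $[s+\tau]\le[s]+[\tau]$ and $2\alpha<1$. For all
$b\ge0$, the modulus is then at most
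\begin{equation}
\tau_n^{-2\alpha}\prod_{j<n}5\left(\tau_j^{-2\alpha}+s_j^{-2\alpha}\right).
\label{blip}
\end{equation}
The thermal factor (\ref{noise}) does not exceed 1.

\subsection{Region (a)}

We use Theorem 2.1 of Ref.~\cite{PU}. It concerns a gas of objects $X$ with a
complex measure $\mu$ and pair factors $1+f(X,Y)$. Suppose there are functions
$A,B\ge0$ with $\int d|\mu|\,e^{A+2B}<\infty$ and
\begin{equation}
\prod_{i<j}|1+f(X_i,X_j)|\le\prod_ie^{B(X_i)},\qquad
\int d|\mu|(Y)\,|f(X,Y)|\,e^{A(Y)+2B(Y)}\le A(X).
\label{PU}
\end{equation}
Then the Mayer series for the logarithm of the partition function converges
absolutely, also with one object held fixed. The proof bounds the series by a
convergent sum over trees built from $|\mu|$, $|f|$ and $B$.

We cut each history at every gap which has $\nu=0$ and is longer than
$d=56/\gamma$. The pieces are our objects. For a piece with $n_X$ dipoles, put
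$S_X=n_X+L_X/d\ge1$. Its extension is at most $d(S_X-1)$. Two pieces must be
more than $d$ apart, and then they interact by a factor $e^U$. From
Eq.~(\ref{U}) and $G\le2\alpha/s^2$,
\[
|U|\le2\int\!\!\int ds\,ds'\,\frac{\nu_X(s)\,\nu_Y(s')}{(s-s')^2}.
\]
Since $\nu\le2$, the interaction of $X$ with all pieces on one side of it is
at most $4L_X/d$. The first condition (\ref{PU}) thus holds with $B=4S$.

Next we integrate $|f|$ over the position of $Y$. The excluded positions
contribute at most $d(S_X+S_Y)$. The others contribute at most
$(4L_XL_Y/d)\,e^{4S_Y}$, because $|f|\le|U|e^{|U|}$. The sum does not exceed
$6dS_XS_Ye^{4S_Y}$. Hence the second condition holds with $A=S$ if
\begin{equation}
6d\int_0d|\mu|(Y)\,e^{14S_Y}\le1,
\label{cond}
\end{equation}
where $\int_0$ runs over the pieces which start at time zero.

We allow complex $\hat g^2$ and $|{\rm Im}\,\epsilon|\le\gamma/4$. As
$e^{14L/d}=e^{\gamma L/4}$, a damping factor $e^{-\gamma L/2}$ is left. A gap
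inside a piece is either shorter than $d$ or has $\nu=2$. By Eq.~(\ref{blip}),
each blip but the last therefore contributes at most
\[
10e^{14}|\hat g|^2\int_0^\infty\!\!\int_0^\infty d\tau\,ds\;e^{-\gamma\tau/2}
\left[\Theta(d-s)+e^{-\gamma s}\right]
\left(\tau^{-2\alpha}+s^{-2\alpha}\right)
\le\delta\equiv\frac{c_1|\hat g|^2\gamma^{-2\theta}}{1-2\alpha},
\]
and the last one at most $\gamma\delta$, with a numerical constant $c_1$. The
left side of (\ref{cond}) is thus at most $336\,\delta/(1-\delta)$. This is
below 1 in region (a).

By translation invariance, $t^{-1}\ln P$ then converges to a function analytic
in $\hat g^2$ and $\epsilon$. Its Taylor coefficients are the limits considered
in Sec.~\ref{sec:rate}. All majorants are independent of $b$, $T$ and
$\kappa$, so the limit is continuous at $b=0$. The function $C(s)$ is the same
sum over clusters, with $\xi$ inserted at two times. The spare factor
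$e^{\gamma L/4}$ absorbs these insertions in any narrower strip of $\epsilon$,
which gives the majorant used in Sec.~\ref{sec:temp}. The same estimates apply
to a single branch, and hence to Eq.~(\ref{Z}).

\subsection{Region (b)}

Here we expand about $\alpha=0$, by a polymer expansion of the kind used in
Ref.~\cite{DK}. Put $\gamma=1$ and $b=T=0$. For $\alpha=0$, the histories are
generated by a $4\times4$ matrix with the eigenvalues
\[
-1\pm\frac12\sqrt{w^2-4\hat g^2}\pm\frac12\sqrt{\bar w^2-4\hat g^2}.
\]
Let ${\cal D}$ be a small complex neighborhood of the segment from $0$ to the
given value of $\hat g^2$. Under the assumption (b), neither root is imaginary
in ${\cal D}$. One simple eigenvalue therefore dominates, and it has nonzero
weight in the state $\sigma_\pm=0$.

Divide $[0,t]$ into equal cells of length $\ell$ between $\ell_0$ and
$2\ell_0$. After division by its dominant eigenvalue, the transfer matrix of a
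cell is $\Pi+\Pi'$. Here $\Pi$ has rank one, and we fix $\ell_0$ so large that
$\|\Pi'\|$ is as small as needed.

Now write $\ln|s|=h_1+h_2$. We take $h_2=\ln|s|$ for $|s|\ge\ell$ and
$h_2=\ln\ell+(s^2/\ell^2-1)/2$ otherwise. The part $h_2$ contributes
$-\alpha\int\!\!\int\xi\,h_2''\,\xi-2\alpha nh_2(0)$ to the exponent in
Eq.~(\ref{P}). It couples cells $i\ne j$ by terms
$|V_{ij}|\le8\alpha/(i-j)^2$.

The part $h_1$ is monotonic in $|s|$ and has range $\ell$. Any sum of
chronologically consecutive charges is at most 2 in modulus. By Abel
summation, the interaction of jump $k$ with all earlier jumps through $h_1$ is
thus at most $4\alpha\ln(\ell/d_k)$. Here $d_k$ is its distance from the
preceding jump or from the start of the cell, whichever is smaller. The phase
between jump $k$ and all earlier jumps is $\pm\pi\alpha\nu(t_k-0)$.

We collect everything except the $V_{ij}$ in terms $V_i$, which depend only on
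the cells $i-1$ and $i$. They obey
\[
|V_i|\le{\rm const}\cdot\alpha\Big[1+\sum_{k\in i}\big(1+\ln(\ell/d_k)\big)\Big].
\]
This bound involves cell $i$ alone. The resulting bound on $|e^{V_i}-1|$,
integrated with the modulus of the $\alpha=0$ weights of that cell, tends to
zero with $\alpha$ by dominated convergence.

Expand in all $e^{V_i}-1$ and $e^{V_{ij}}-1$, and insert $\Pi+\Pi'$ in each
cell on which no such factor depends. Since $\Pi$ has rank one, each term
factorizes into polymers. These are sets of cells without $\Pi$, connected by
adjacency or by bonds $ij$. Each cell of a polymer carries $\Pi'$ or belongs to
a factor which vanishes with $\alpha$, and the bonds are summable. For small
$\alpha$, the sum of $|{\rm weight}|\,e^{\rm size}$ over the polymers
containing a given cell is therefore below $1/3$, uniformly in ${\cal D}$.

This is the Koteck\'y--Preiss condition \cite{KP}, that is, (\ref{PU}) with
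$B=0$ and $A$ equal to the number of cells. Hence $P(t)\ne0$, and
$t^{-1}\ln P$ is uniformly bounded in ${\cal D}$. It converges near $\hat g=0$
by the preceding subsection. By Vitali's theorem, it converges throughout
${\cal D}$ to the analytic continuation.

\section{Evaluation of the Coulomb gas}
\label{app:jack}

Jack polynomials were applied to this gas by Fendley and Saleur \cite{FS}, by
way of the boundary sine-Gordon model. We use instead an integral operator
which is a version, on the circle, of the $Q$ operator of Ref.~\cite{KMS}.

Let $y,w>0$. We place the gas (\ref{Z}) on a ring of circumference $\beta$ and
replace distances by chords. Let the dipoles start at the angles $x_j$ and end
at $x_j'$, where $x_1<x_1'<x_2<\dots<x_n'<x_1+2\pi$. Put $z_j=e^{ix_j}$,
$u_j=e^{ix_j'}$ and $v=w\beta/4\pi$, and let $V$ be the Vandermonde
determinant. The partition function is
\begin{eqnarray}
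Z_\beta&=&1+\sum_{n\ge1}y^n\left(\frac\beta{2\pi}\right)^{2n\theta}
{\rm Tr}\,K_n^\dagger K_n ,\\
K_n(x,x')&=&e^{-v\sum_j(x_j'-x_j)}
\left|\frac{V(z)V(u)}{\prod_{i,j}(z_i-u_j)}\right|^\alpha .
\end{eqnarray}
The operator $K_n$ acts on functions of $n$ unordered points, and its kernel
is zero unless the two sets of points alternate.

Let $P_\lambda$ be the Jack polynomials with parameter $\theta$, in the
convention of Ref.~\cite{OO}. They are extended to all integers
$\lambda_1\ge\dots\ge\lambda_n$ by $P_{\lambda+1}=z_1\cdots z_nP_\lambda$. The
functions $|V|^\theta P_\lambda$ form a complete orthogonal set \cite{Mac}. We
show that they diagonalize $K_n$.

For real $0<z_1<\dots<z_n$, with the integration over
$0<u_1<z_1<\dots<u_n<z_n$, one has
\begin{equation}
\int d^nu\,P_\lambda(u)|V(u)|\prod_ju_j^{s-1}\prod_{i,j}|z_i-u_j|^{\theta-1}
=B_\lambda(s)\,P_\lambda(z)|V(z)|^{2\theta-1}\prod_jz_j^{s+\theta-1}.
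\label{OO}
\end{equation}
Here $B_\lambda(s)=\prod_jB(s+\lambda_j+(n-j)\theta,\theta)$ is a product of
Euler beta functions. For $s=\theta$ and $\lambda_n\ge0$, this is the
Proposition in Sec.~6 of Ref.~\cite{OO}, taken for $n+1$ variables of which
one is zero. Shifting $\lambda$ gives $s=\theta+1,\theta+2,\dots$ After
division by $\prod z_j^s$, both sides are bounded for ${\rm Re}\,s\ge\theta$.
Carlson's theorem and a further shift then give all $\lambda$ and all
${\rm Re}\,s>-\lambda_n$.

Up to a constant phase, the left side is the integral of the antisymmetric
function $P_\lambda V$ times one factor $u^{s-1}\prod_i(z_i-u)^{\theta-1}$ for
each variable. We choose a single branch of this factor in the upper
half-plane. The integral is then an alternating multilinear function of the
paths ${\cal C}_j$ from $z_{j-1}$ to $z_j$, where $z_0=0$.

We now continue analytically in $z$, by rotating the row of points $\ln z_j$
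through $90^\circ$ and translating it to $ix_j$. Then ${\cal C}_1$ becomes a
radius of the unit disk, and ${\cal C}_2,\dots,{\cal C}_n$ become arcs. Let
${\cal C}_{n+1}$ be the remaining arc. Cauchy's theorem in the disk slit along
${\cal C}_1$ gives
\[
{\cal C}_2+\dots+{\cal C}_{n+1}=(e^{2\pi is}-1)\,{\cal C}_1 .
\]
The integral over the $n$ arcs is therefore $e^{2\pi is}-1$ times the
continued right side of (\ref{OO}), up to a constant phase. It is entire in
$s$, so the restriction on $s$ can be dropped.

On the circle, $z-u=\pm i|z-u|e^{i(x+x')/2}$. Collecting these exponentials,
we find the factor $\exp\{i[s+(n\theta-1)/2]\sum_j(x_j'-x_j)\}$. It equals the
exponential in $K_n$ if $s=iv-(n\theta-1)/2$. Thus $|V|^\theta P_\lambda$ is an
eigenfunction of $K_n$, and the modulus of its eigenvalue is
\begin{equation}
|1-e^{2\pi is}|\prod_{j=1}^n
\left|\frac{\Gamma(\theta)\,\Gamma\left(k_j+iv+\frac{1-\theta}2\right)}
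{\Gamma\left(k_j+iv+\frac{1+\theta}2\right)}\right| ,\qquad
k_j=\lambda_j+\theta\left(\frac{n+1}2-j\right).
\end{equation}

For $\beta\to\infty$ we have $|e^{2\pi is}|=e^{-w\beta/2}\to0$. By the
Stirling and reflection formulas, each factor of the product is
$\Gamma(\theta)|k_j+iv|^{-\theta}[1+o(1)]$, uniformly in $k_j$. Consequently
\begin{equation}
Z_\beta=\sum_{n,\lambda}\prod_{j=1}^n
\Big\{\zeta(2\pi k_j/\beta)\,[1+o(1)]\Big\},\qquad
\zeta(\omega)=\frac{y\,\Gamma(\theta)^2}{(\omega^2+w^2/4)^\theta}.
\end{equation}

The spacings $k_j-k_{j+1}$ take the values $\theta,\theta+1,\dots$ This is an
ideal gas with exclusion statistics, and the standard counting applies
\cite{excl}. Cut the $k$ axis into cells whose length $M$ is a small fraction
of $\beta$. Whatever the contents of the other cells, $\rho M$ particles can be
placed in a cell in ${(1+\alpha\rho)M\choose\rho M}$ ways, up to powers of
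$M$. The maximum of this number times $\zeta^{\rho M}$ is $W^M$, where
$W=(1+\alpha\rho)/(1-\theta\rho)$ solves Eq.~(\ref{W}). A unit interval holds
at most two particles. Hence $n$ is effectively $O(\beta)$, and the region
$|\omega|>\omega_0$ changes $\beta^{-1}\ln Z_\beta$ by
$O(\int_{\omega_0}^\infty\zeta\,d\omega)$. This vanishes for
$\omega_0\to\infty$, since $2\theta>1$. Thus $\beta^{-1}\ln Z_\beta$ tends to
the right side of Eq.~(\ref{p}).

It remains to show that the ring and the line have the same pressure. For a
history $\sigma(t)$ on $[0,\beta]$, the ratio of the two weights is
\[
\exp\Big[\alpha\int\!\!\int dt\,dt'\,\sigma(t)\sigma(t')
\sum_{l\ne0}(t-t'+l\beta)^{-2}\Big].
\]
It is at least 1, so that $Z(\beta)\le Z_\beta$. It is $O(\beta^{2\alpha})$ if
no dipole comes within unit distance of the origin. By rotation invariance,
this event has probability at least
$1-(\langle L\rangle+2\langle n\rangle)/\beta$ on the ring. Now $\ln Z_\beta$
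is convex in $w$ and in $\ln y$. Hence $\langle L\rangle/\beta$ and
$\langle n\rangle/\beta$ tend to $-\partial_w$ and $y\partial_y$ of the right
side of Eq.~(\ref{p}), and both are $O(y)$. For small $y$ the probability
therefore exceeds $1/2$, and
$Z_\beta\le{\rm const}\cdot\beta^{2\alpha}Z(\beta)$. This proves
Eq.~(\ref{p}).

\begin{references}
\bibitem{CL} A. O. Caldeira and A. J. Leggett, Ann. Phys. (N.Y.) {\bf 149},
374 (1983).
\bibitem{Leggett} A. J. Leggett {\it et al.}, Rev. Mod. Phys. {\bf 59}, 1
(1987).
\bibitem{Rouse} R. Rouse, S. Han, and J. E. Lukens, Phys. Rev. Lett. {\bf 75},
1614 (1995).
\bibitem{Whiticar} A. M. Whiticar {\it et al.}, arXiv:2210.01714.
\bibitem{LOS} A. I. Larkin, Yu. N. Ovchinnikov, and A. Schmid, Physica B
{\bf 152}, 266 (1988).
\bibitem{OS} Yu. N. Ovchinnikov and A. Schmid, Phys. Rev. B {\bf 50}, 6332
(1994). We use their formula as quoted in Ref.~\cite{MS}.
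\bibitem{MS} J. M\"ullers and A. Schmid, {\it Resonances in the
current-voltage characteristics of a dissipative Josephson junction}, arXiv
preprint (August 1995).
\bibitem{AA} M. H. S. Amin and D. V. Averin, Phys. Rev. Lett. {\bf 100},
197001 (2008).
\bibitem{SWA} A. Y. Smirnov, A. Whiticar, and M. H. Amin, arXiv:2209.10605.
\bibitem{AFL} D. V. Averin, J. R. Friedman, and J. E. Lukens, Phys. Rev. B
{\bf 62}, 11802 (2000); cond-mat/0005081.
\bibitem{BFW} H. Baur, A. Fubini, and U. Weiss, cond-mat/0211046.
\bibitem{AY} P. W. Anderson and G. Yuval, Phys. Rev. Lett. {\bf 23}, 89 (1969).
\bibitem{BA} A. M. Tsvelick and P. B. Wiegmann, Adv. Phys. {\bf 32}, 453
(1983); V. V. Ponomarenko, Phys. Rev. B {\bf 48}, 5265 (1993).
\bibitem{LL} L. S. Levitov and G. B. Lesovik, JETP Lett. {\bf 58}, 230 (1993).
\bibitem{PU} S. Poghosyan and D. Ueltschi, J. Math. Phys. {\bf 50}, 053509
(2009).
\bibitem{DK} W. De Roeck and A. Kupiainen, Commun. Math. Phys. {\bf 305}, 797
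(2011).
\bibitem{KP} R. Koteck\'y and D. Preiss, Commun. Math. Phys. {\bf 103}, 491
(1986).
\bibitem{FS} P. Fendley and H. Saleur, Phys. Rev. Lett. {\bf 75}, 4492 (1995).
\bibitem{KMS} V. B. Kuznetsov, V. V. Mangazeev, and E. K. Sklyanin,
math/0306242.
\bibitem{OO} A. Okounkov and G. Olshanski, Math. Res. Lett. {\bf 4}, 69
(1997); q-alg/9608020.
\bibitem{Mac} I. G. Macdonald, {\it Symmetric Functions and Hall Polynomials},
2nd ed. (Oxford University Press, 1995), Sec.~VI.10.
\bibitem{excl} B. Sutherland, J. Math. Phys. {\bf 12}, 251 (1971);
F. D. M. Haldane, Phys. Rev. Lett. {\bf 67}, 937 (1991);
Y.-S. Wu, {\it ibid.} {\bf 73}, 922 (1994).
\end{references}

\end{document}
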